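\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,mathtools}
\usepackage{fullpage}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\RR{\mathcal{R}}
\def\OO{\mathcal{O}}
\def\ovl#1{\overline{#1}}
\def\RZ#1{\langle #1\rangle}
\def\gp{\mathrm{gp}}
\def\sh{\mathrm{sh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\title{Nagata compactification for log schemes}
\author{Claude}
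\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine which separated morphisms of finite type between noetherian fine log schemes can be compactified. The only obstruction is ramification at infinity of the characteristic sheaf of the source. In particular, Nagata's theorem holds for Zariski log structures, and for all noetherian fs log schemes after a log blow-up of the source.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
We establish the following logarithmic form of Nagata's compactification theorem.

\begin{thm}\label{thm-main}
Let $f\colon X\rightarrow Y$ be a separated morphism of finite type between noetherian fine log schemes. Then $f$ has a compactification if and only if the following condition holds.
\begin{itemize}
\item[(U)] For every $x\in X$ and every valuation ring $R$ of $k(x)$ with a center on $Y$, the inertia group of $R$ acts trivially on $\ovl{\M}_{X,\ovl{x}}$.
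\end{itemize}
If $X$ and $Y$ are fs, the compactification can be taken to be fs.
\end{thm}

A \emph{compactification} of $f$ is a factorization $X\rightarrow\ovl{X}\rightarrow Y$ in the category of fine log schemes, where the first arrow is a strict open immersion and the second is proper on underlying schemes. The ring $R$ has a \emph{center} on $Y$ if the morphism of schemes $\Spec k(x)\rightarrow Y$ extends to $\Spec R$. Its \emph{inertia group} is the absolute Galois group of the fraction field of its strict henselization $R^{\sh}$. Condition (U) does not involve the log structure of $Y$.

For schemes, Nagata's theorem (see \cite{Con}) is what makes direct images with proper supports available for all separated morphisms of finite type. In log \'etale cohomology, Nakayama \cite{Nak} constructed such direct images under a compactifiability assumption. This leaves the problem of deciding which morphisms of log schemes are compactifiable, and to our knowledge no criterion was known.

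Grosse-Kl\"onne \cite{GK} developed a substitute, log schemes with boundary, in which the structure morphism need not extend to the boundary. The closest result we know of is due to Abramovich, Temkin and W\l odarczyk \cite[\S1.2]{ATW}. They compactify log smooth morphisms with Zariski log structures over a log regular base of characteristic zero, after a log blow-up of the base, and their compactification is again log smooth. They extend the log structure by extending the divisors of the elements of charts, which uses that these elements define nonzerodivisors.

They also note that the punctured Whitney umbrella prevents one from dropping the Zariski hypothesis. This example violates (U). Indeed, let $k$ be a field of characteristic different from $2$, and give $\Spec k[t^{\pm1},u,v]$ the log structure of the normal crossings divisor $u^2=tv^2$. Along $u=v=0$, the inertia at $t=0$ exchanges the two generators of $\ovl{\M}$. Theorem \ref{thm-main} says that every failure of compactifiability is of this kind, with no assumption on singularities or characteristic.

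The theorem gives two existence statements with no condition at infinity.

\begin{cor}\label{cor-exist}
Let $f\colon X\rightarrow Y$ be a separated morphism of finite type between noetherian fs log schemes.

$(1)$ If $\M_X$ has charts Zariski locally, then $f$ has a compactification.

$(2)$ There is an fs log blow-up $X'\rightarrow X$, depending only on $X$, such that $X'\rightarrow Y$ has a compactification.
\end{cor}

In case (1), the whole Galois group of $k(x)$ acts trivially on $\ovl{\M}_{X,\ovl{x}}$. For (2), Lemma \ref{lem-bary} provides $X'$ with the same property.

A further consequence is that compactifications can be compared. The usual argument does not apply directly, since the diagonal map from $X$ to a product of two compactifications is in general not strict.

\begin{cor}\label{cor-dom}
Let $f$ be as in Theorem {\rm \ref{thm-main}}, and suppose that it has a compactification. Then so does every $Y$-morphism from $X$ to a fine log scheme $X_1$ that is separated and of finite type over $Y$. In particular, any two compactifications of $f$ are dominated by a third.
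\end{cor}

A valuation ring with a center on $X_1$ has a center on $Y$, so (U) is inherited by $X\rightarrow X_1$. For the last assertion, take for $X_1$ the fiber product of the two compactifications over $Y$.

\begin{rem}\label{rem-method}
Condition (U) ensures that, on a sufficiently high blow-up of a compactification of the underlying scheme, $\M_X$ has charts on punctured \'etale neighborhoods of the boundary points. Each chart gives local extensions of $\M_X$. These depend on choices, and the difficulty is to glue them. We use all the charts at once, with a substitute for a partition of unity. The generators of each chart are multiplied by a high power of a cut-off divisor, which makes them redundant near the edge of the region where that chart is defined.
\end{rem}

Section \ref{sec-adm} deals with admissible blow-ups of schemes, and Section \ref{sec-log} with auxiliary log structures along the boundary. Section \ref{sec-proof} contains the proof of Theorem \ref{thm-main}. It ends with a necessary and sufficient condition for a log smooth variety in characteristic zero to have a log smooth compactification (Proposition \ref{prop-smooth}).

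\subsection{Notation and conventions}
Monoids are commutative and written multiplicatively. Log structures are taken in the \'etale topology, as in \cite{KK}, and we put $\ovl{\M}=\M/\OO^{\times}$. A bar over a point denotes a geometric point above it. \'Etale morphisms are assumed to be of finite type, and a \emph{covering} is a surjective \'etale morphism. A monoid element chosen on a scheme may depend on the connected component. The support of a divisor $E$ is $|E|$.

An abelian \'etale sheaf on a noetherian scheme is \emph{finitely generated} if it is generated by finitely many sections over \'etale schemes. These are the constructible $\Z$-modules, and every subsheaf of such a sheaf is finitely generated \cite[Exp.\ IX, \S2]{SGA4}.

\section{Admissible blow-ups}\label{sec-adm}
Let $Z$ be a noetherian scheme, $D$ an effective Cartier divisor on $Z$, and $j\colon X\hookrightarrow Z$ its complement. The letter $\delta$ stands for a local equation of $D$.

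\begin{dfn}\label{dfn-adm}
A $Z$-scheme $T$ of finite type is \emph{admissible} if $D$ pulls back to an effective Cartier divisor on $T$, again denoted by $D$. We put $T^{\circ}=T\setminus|D|$. A coherent ideal on $T$ is \emph{admissible} if it is the unit ideal on $T^{\circ}$, and the blow-up along it is an \emph{admissible blow-up}. A \emph{model} is an admissible blow-up of $Z$.

We write $\RZ{T}$ for the inverse limit of the topological spaces of all admissible blow-ups $T'$ of $T$, and $\partial\RZ{T}$ for the closed subset lying over $D$. The image in $T'$ of a point of $\RZ{T}$ is its \emph{center} on $T'$.
\end{dfn}

Admissible blow-ups are surjective, are stable under composition and flat base change, and form a cofiltered system. The space $\RZ{T}$ maps onto each $T'$, and the preimage of every open subset of $T'$ is quasi-compact. When we blow up a scheme along an ideal given on a scheme below it, we mean the ideal generated by its pullback.

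We use the flattening theorem of Raynaud and Gruson \cite[I, 5.2.2]{RG} in the following form. \emph{If $W\rightarrow T$ is a morphism of admissible schemes and $W^{\circ}\rightarrow T^{\circ}$ is flat, then there is an admissible ideal $I$ on $T$ such that the blow-up of $W$ along $I$ is flat over the blow-up of $T$ along $I$.}

The next two lemmas are familiar from the theory of Riemann--Zariski spaces (cf.\ \cite{FuK,Tem}). We include proofs of the forms that we need.

\begin{lem}\label{lem-ideal}
Let $T\rightarrow Z$ be \'etale, and let $I$ be an admissible ideal on $T$. Then $I$ becomes invertible on $T\times_ZZ'$ for some model $Z'$.
\end{lem}

\begin{proof}
Flatten the blow-up of $T$ along $I$ over $Z$. This gives a model $Z'$ such that the blow-up $T''$ of $T'=T\times_ZZ'$ along $I$ is flat over $Z'$. As $T'$ is \'etale over $Z'$, the morphism $T''\rightarrow T'$ is flat. It is also proper, and an isomorphism over a dense open subset. Hence it is finite and flat of degree one, that is, an isomorphism.
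\end{proof}

For $T$ admissible and $\xi\in\partial\RZ{T}$, let $O_{\xi}$ be the direct limit of the local rings at the centers of $\xi$, and let $A_{\xi}$ be its strict henselization. Thus $A_{\xi}$ is the direct limit of the rings of the affine \'etale neighborhoods of the centers.

\begin{lem}\label{lem-local}
$(1)$ Let $A$ be $O_{\xi}$ or $A_{\xi}$, and put $J_A=\bigcap_n\delta^nA$. Then $A[1/\delta]$ is local with maximal ideal $J_A$, and $A/J_A$ is a valuation ring of its residue field.

$(2)$ The residue field of $O_{\xi}[1/\delta]$ is $k(x)$, where $x\in T^{\circ}$ is the image of the closed point. If $R_{\xi}\subset k(x)$ is the valuation ring obtained from $O_{\xi}$, then the one obtained from $A_{\xi}$ is $R_{\xi}^{\sh}$.

$(3)$ The local ring $A_{\xi}[1/\delta]$ is henselian, and $A_{\xi}[1/\delta]^{\times}=A_{\xi}^{\times}\cdot O_{\xi}[1/\delta]^{\times}$.
\end{lem}

\begin{proof}
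(1) By Lemma \ref{lem-ideal}, applied with admissible blow-ups of $T$ in place of $Z$, every finitely generated ideal of $A$ containing a power of $\delta$ is principal. As $A$ is local, such an ideal is generated by one of any given set of generators. Taking the ideals $(a,\delta^n)$, we see that each $a\notin J_A$ divides a power of $\delta$. Since $\delta$ is a nonzerodivisor, $\delta J_A=J_A$, so $J_A$ is a proper ideal of $A[1/\delta]$. It is therefore the unique maximal ideal. If $a,b\notin J_A$, then $(a,b)$ contains a power of $\delta$, so one of $a,b$ divides the other.

(2) The ring $O_{\xi}[1/\delta]$ is a direct limit of rings of affine open subsets of $T^{\circ}$, which gives the first assertion. Strict henselization commutes with quotients, so $A_{\xi}/J_{O_{\xi}}A_{\xi}=R_{\xi}^{\sh}$. This is a valuation ring with the same value group as $R_{\xi}$ \cite[Tag 0ASK]{St}. It is thus $\delta$-adically separated, whence $J_{A_{\xi}}=J_{O_{\xi}}A_{\xi}$.

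(3) The pair $(A_{\xi},J_{A_{\xi}})$ is henselian. By Gabber's criterion \cite[Tag 09XI]{St}, this property depends only on the non-unital ring $J_{A_{\xi}}$. So $A_{\xi}[1/\delta]$ is henselian. The last assertion follows from the equality of value groups, since $A_{\xi}$ is the preimage of $R_{\xi}^{\sh}$ in $A_{\xi}[1/\delta]$.
\end{proof}

We call $x$ the \emph{support} of $\xi$. Let $v$ be the additive valuation on $O_{\xi}$ defined by $R_{\xi}$, with value $\infty$ on $J_{O_{\xi}}$. Every finite value is bounded by a multiple of $v(\delta)$. For a coherent ideal $I$ on $T$, let $v(I)$ be the least value on its stalk. Then $v(I)=\infty$ exactly when $I$ vanishes at $x$. For an integer $a\geq0$, each of the conditions
$$
v(I)\leq av(\delta),\qquad v(I)\geq av(\delta)
$$
defines a quasi-compact open subset of $\partial\RZ{T}$. Indeed, on the blow-up along $I+\OO(-aD)$, they say that this ideal is generated at the center of $\xi$ by $I$, respectively by $\OO(-aD)$.

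\begin{rem}\label{rem-compact}
Let $T\rightarrow Z$ be \'etale. By Lemma \ref{lem-ideal}, the schemes $T\times_ZZ'$ are cofinal among the admissible blow-ups of $T$. In particular, $A_{\eta}\cong A_{\xi}$ if $\eta\in\partial\RZ{T}$ lies over $\xi\in\partial\RZ{Z}$. Suppose that for each point of $\RZ{T}$ we are given an \'etale neighborhood of its center on some $T\times_ZZ'$. Since $\RZ{T}$ is quasi-compact, finitely many of these neighborhoods pull back to a covering of a single $T\times_ZZ''$. We refer to this argument as \emph{compactness}.
\end{rem}

For $T$ admissible, let $\Omega(T)$ be the set of $\eta\in\RZ{T}$ for which some admissible blow-up of $T$ has a $Z$-morphism to a model that is \'etale at the center of $\eta$. It is an open subset of $\RZ{T}$. The following lemma relates it to ramification of valuations; compare the strongly \'etale morphisms of \cite{Hub}.

\begin{lem}\label{lem-etale}
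$(1)$ Let $\eta\in\partial\RZ{T}$ have support $u$, and let its image $\xi\in\partial\RZ{Z}$ have support $x$. Suppose that $T\rightarrow Z$ is \'etale at $u$, and that $k(u)\otimes_{k(x)}\Frac(R_{\xi}^{\sh})$ is a product of copies of $\Frac(R_{\xi}^{\sh})$. Then $\eta\in\Omega(T)$.

$(2)$ Let $\Phi\subset\Omega(T)$ be quasi-compact. Every admissible blow-up of $T$ is dominated by one having a $Z$-morphism to a model that is \'etale at the centers of all points of $\Phi$.
\end{lem}

\begin{proof}
(1) The valuation ring $R_{\eta}$ extends $R_{\xi}$. By the hypothesis and the conjugacy of extensions of valuations, there is a $k(x)$-embedding $k(u)\rightarrow\Frac(R_{\xi}^{\sh})$ under which $R_{\xi}^{\sh}$ pulls back to $R_{\eta}$. By Lemma \ref{lem-local} (3), it lifts to a $Z$-morphism $\Spec A_{\xi}[1/\delta]\rightarrow T$. Functions near the center of $\eta$ take their values at $u$ in $R_{\eta}$, so they pull back to elements of $A_{\xi}$. We thus obtain a $Z$-morphism $\Spec A_{\xi}\rightarrow T$.

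It spreads out to a morphism $W\rightarrow T$, where $W$ is an \'etale neighborhood of the center of $\xi$ on a model $Z_1$. We may assume that $W^{\circ}$ maps into the \'etale locus of $T^{\circ}\rightarrow X$, so that $W^{\circ}\rightarrow T^{\circ}$ is \'etale. Choose an admissible ideal $I$ on $T$ that flattens $W\rightarrow T$. By Lemma \ref{lem-ideal}, $I$ becomes invertible on $W_2=W\times_{Z_1}Z_2$ for some model $Z_2$ over $Z_1$. Write $Z_2$ as the blow-up of $Z$ along $H$, and let $T_2$ be the blow-up of $T$ along $IH$.

The blow-up of $W$ along $IH$ is $W_2$. Hence $W_2\rightarrow T_2$ is flat, and the composite $W_2\rightarrow T_2\rightarrow Z_2$ is \'etale. It follows that $T_2\rightarrow Z_2$ is \'etale on the open image of $W_2$ \cite[17.7.7]{EGA}. This image contains the image of the closed point of $\Spec A_{\xi}$, which is the center of $R_{\eta}$, that is, the center of $\eta$.

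(2) Choose finitely many admissible blow-ups $T_i$ of $T$, with open subsets $V_i\subset T_i$ that are \'etale over models $Z_i$, such that the preimages of the $V_i$ cover $\Phi$. Let $I$ be the product of the ideals defining the $T_i$ and the given blow-up. By Lemma \ref{lem-ideal}, there is a model $Z'$ over all the $Z_i$ such that $I$ becomes invertible on each $V_i\times_{Z_i}Z'$. Blow up $T$ along the product of $I$ and the ideal defining $Z'$. The preimage of $V_i$ in the result is $V_i\times_{Z_i}Z'$, which is \'etale over $Z'$.
\end{proof}

\section{Log models and log blow-ups}\label{sec-log}
We keep the notation $Z$, $D$ and $X$. For the construction of log blow-ups and their toric description we refer to \cite[\S3]{FK} and \cite{Niz}.

\begin{dfn}\label{dfn-logmodel}
A \emph{log model} is a model together with a fine log structure $\B$ that is trivial on $X$ and such that $\ovl{\B}^{\gp}$ is generated by global sections of $\ovl{\B}$. A \emph{refinement} of a log model is a morphism of log schemes over $Z$ from another log model to it.
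\end{dfn}

A model with the trivial log structure is a log model, and pulling $\B$ back to a higher model is a refinement. When we pass to a refinement, we pull back all \'etale schemes, divisors and sections, and keep their names, including $Z$ and $\B$.

Restriction to $X$ gives a homomorphism $\B^{\gp}\rightarrow j_*\OO_X^{\times}$. Hence a section $b$ of $\ovl{\B}^{\gp}$ has a Cartier divisor $\dv b$, supported on $|D|$. If $b$ is a section of $\ovl{\B}$, then $\dv b$ is effective, and $b=1$ outside $|\dv b|$.

\begin{lem}\label{lem-boundary}
Let $(Z,\B)$ be a log model, and let $T\rightarrow Z$ be \'etale.

$(1)$ If $b\in\Gamma(T,\ovl{\B}^{\gp})$ and $\dv b\geq0$, then $b\in\Gamma(T,\ovl{\B})$ after a refinement. In particular, if $\dv b=0$, then $b=1$ after a refinement.

$(2)$ Every Cartier divisor $E$ on $T$ supported on $|D|$ is, after a refinement, the divisor of a section of $\ovl{\B}^{\gp}$ over $T$. Every unit on $T^{\circ}$ is, after a refinement, the image of a section of $\B^{\gp}$ over $T$.
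\end{lem}

\begin{proof}
(1) After replacing $T$ by the components of a covering, we may assume that $b=b_1/b_2$ with $b_1,b_2\in\Gamma(Z,\ovl{\B})$. Take the fine log blow-up along the ideal generated by $b_1$ and $b_2$, and in it the schematic closure of $X$, with the induced log structure. The underlying scheme is the blow-up along $\OO(-\dv b_1)+\OO(-\dv b_2)$, so this is a refinement. Now $b$ or $b^{-1}$ lies in $\ovl{\B}$ at each point. If $b^{-1}$ does, then $\dv b$ and $-\dv b$ are both effective there, so $b=1$ there.

(2) Let $\eta\in\partial\RZ{T}$ lie over $\xi\in\partial\RZ{Z}$. By Lemma \ref{lem-local} (3), $E$ is defined at $\eta$ by $a/\delta^n$, where $a\in O_{\xi}$ divides a power of $\delta$. The element $a$ generates an admissible ideal on an open subset of some model. Extend it to an admissible ideal on that model, and blow it up. By compactness, after passing to a higher model, there is a covering $T'\rightarrow T$ on whose components $E$ is an integral combination of finitely many effective Cartier divisors on $Z$ supported on $|D|$.

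Each of these divisors defines a fine log structure, freely generated by a local equation. Replace $\B$ by its sum with these log structures. Then $E$ lifts to a section of $\ovl{\B}^{\gp}$ over $T'$. By (1), the two pullbacks of this section to $T'\times_TT'$ agree after a refinement, and so the section descends to $T$.

The lifts to $\B^{\gp}$ of a section $b$ of $\ovl{\B}^{\gp}$ correspond bijectively to the equations of $\dv b$. This gives the assertion on units.
\end{proof}

The next lemma is used only for Corollary \ref{cor-exist} (2). It is the well-known removal of monodromy by barycentric subdivision (cf.\ \cite{Niz}).

\begin{lem}\label{lem-bary}
Every noetherian fs log scheme $X$ has an fs log blow-up $X'$ such that, for each $x'\in X'$, the absolute Galois group of $k(x')$ acts trivially on $\ovl{\M}_{X',\ovl{x}'}$.
\end{lem}

\begin{proof}
The cones $\sigma_{\ovl{x}}=\Hom(\ovl{\M}_{X,\ovl{x}},\R_{\geq0})$, with their lattices, have finitely many isomorphism types. The barycenter of a nonzero face is the sum of its primitive ray generators. Let $\psi$ be the function that is linear on each cone of the barycentric subdivision and has the value $w_i$ at the barycenters of the $i$-dimensional faces. The subdivision is obtained by star subdivisions in order of decreasing dimension. So for sufficiently divisible integers $0<w_1\ll w_2\ll\cdots$, the function $\psi$ is a minimum of integral linear forms on every $\sigma_{\ovl{x}}$, with exactly these cones as domains of linearity.

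The ideals $\{p\in\ovl{\M}_{X,\ovl{x}}\mid p\geq\psi\text{ on }\sigma_{\ovl{x}}\}$ are invariant under isomorphisms. They are also compatible with generization. Indeed, a form that dominates $\psi$ on a face dominates it on the whole cone after adding a large multiple of a nonnegative form vanishing exactly on that face. Hence they define a coherent log ideal. The fs log blow-up $X'$ along it is given on charts by the barycentric subdivision \cite[Chap.\ I, Theorem 10]{KKMS}.

If $x'$ lies over $x$, then $\sigma_{\ovl{x}'}$ is a cone of the subdivision of $\sigma_{\ovl{x}}$, and the Galois group of $k(x')$ acts on it through automorphisms of $\sigma_{\ovl{x}}$. Its rays pass through barycenters of faces of distinct dimensions, so each of them is fixed.
\end{proof}

\section{Proof of the theorem}\label{sec-proof}
Let $f\colon X\rightarrow Y$ be as in Theorem \ref{thm-main}. By Nagata's theorem \cite{Con}, the underlying scheme of $X$ is open in a scheme $Z$ that is proper over $Y$. After a blow-up, it is the complement of an effective Cartier divisor $D$. Thus Sections \ref{sec-adm} and \ref{sec-log} apply. We first construct charts with a cut-off divisor.

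\begin{lem}\label{lem-cutoff}
Assume {\rm (U)}. After replacing $Z$ by a model, there are an \'etale morphism $g\colon V\rightarrow Z$, a chart $\theta\colon P\rightarrow\M_X|_{V^{\circ}}$ with $P$ fine, and a Cartier divisor $C$ on $V$ with $0\leq C\leq D$, such that
\begin{itemize}
\item[(a)] $g(V\setminus|C|)=Z$;
\item[(b)] the closed subset $|D-C|$ of $V$ is proper over $Z$.
\end{itemize}
\end{lem}

\begin{proof}
For $x\in X$, let $L_x$ be the finite Galois extension of $k(x)$ defined by the kernel of the Galois action on $\ovl{\M}_{X,\ovl{x}}$. Fix $\xi\in\partial\RZ{Z}$, with support $x$.

We first find an affine \'etale neighborhood $(U,u)$ of $x$ that carries a chart and has $k(u)=L_x$. The elements of $\ovl{\M}^{\gp}_{X,\ovl{x}}$ are Galois invariant over $L_x$. Hence a finite set of generators extends to an \'etale neighborhood with residue field $L_x$. By Hilbert's Theorem 90, these sections lift to $\M_X^{\gp}$ Zariski locally. They define a homomorphism $\Z^s\rightarrow\M_X^{\gp}$, and the preimage of $\M_{X,\ovl{x}}$ in $\Z^s$ is a fine monoid that gives a chart near $u$, by \cite[(2.10)]{KK}.

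On a dense open subset $X_1$ of the reduced closure of $x$, the sheaf $\ovl{\M}_X$ is locally constant. A fine sharp monoid has finitely many automorphisms, so the trivializations of $\ovl{\M}_X|_{X_1}$ form a finite \'etale cover of $X_1$. Its residue fields over a point $x'$ are all isomorphic to $L_{x'}$. The closure $S$ of $u$ in $U$ is birational, over $X$, to a component of this cover. After shrinking $U$, we therefore have
\begin{equation}\label{eq-fields}
k(u')\cong L_{x'}\quad\text{for every $u'\in S$, where $x'\in X$ is the image of $u'$.}
\end{equation}

By Zariski's main theorem, $U$ is a schematically dense open subscheme of a finite $Z$-scheme $T$, which is then admissible. Let $I$ be the ideal of the closure of $u$ in $T$, and let $H$ be a coherent ideal defining $T\setminus U$. An extension of $R_{\xi}$ to $k(u)$ determines a point $\eta_0\in\partial\RZ{T}$ over $\xi$ with support $u$. At $\eta_0$ we have $v(I)=\infty$, and $v(H)\leq bv(\delta)$ for some integer $b\geq0$.

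Consider the points of $\partial\RZ{T}\setminus\Omega(T)$ at which $v(H)\leq(b+1)v(\delta)$. They form a quasi-compact set, and their supports lie in $U$. None of these supports lies in $S$, by \eqref{eq-fields}, (U) and Lemma \ref{lem-etale} (1). So $v(I)$ is finite on this set. By quasi-compactness, there is an integer $a$ such that $v(I)<av(\delta)$ on all of it. In other words, the quasi-compact set
$$
\Phi=\{\eta\in\partial\RZ{T}\mid v(H)\leq(b+1)v(\delta),\ v(I)\geq av(\delta)\}
$$
is contained in $\Omega(T)$.

On an admissible blow-up $T'$ of $T$, the ideals $H+\OO(-(b+1)D)$ and $I+\OO(-(a+1)D)$ define Cartier divisors $E_H$ and $E_I$. Any two Cartier divisors supported on $|D|$ become locally comparable after an admissible blow-up. So, taking $T'$ high enough, we can define
$$
C=\min\bigl(D,\ \max(0,\ E_H-bD,\ (a+1)D-E_I)\bigr).
$$
The center of $\eta_0$ is not in $|C|$. If the center of $\eta$ is in $|D-C|$, then $v(H)<(b+1)v(\delta)$ and $v(I)>av(\delta)$, so $\eta\in\Phi$.

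By Lemma \ref{lem-etale} (2), we may assume that $T'$ has a morphism to a model $Z'$ that is \'etale at the centers of the points of $\Phi$. Let $V_{\xi}\subset T'$ be the open subset where this morphism is \'etale and $H$ generates $\OO(-E_H)$. Then $V_{\xi}^{\circ}=U$. Every point of $|D-C|$ is the center of a point of $\Phi$, so $V_{\xi}$ contains $|D-C|$. The latter is closed in $T'$, and hence proper over $Z'$. The center of $\eta_0$ lies in $V_{\xi}\setminus|C|$, so the open image of this set contains the center of $\xi$.

These properties persist on higher models. By compactness, finitely many of the sets $V_{\xi}\setminus|C|$ cover the boundary of a single model. Let $V$ be the disjoint union of the corresponding $V_{\xi}$ and of finitely many \'etale schemes with charts that cover $X$. On the latter, put $C=0$. Take for $P$ the product of the monoids of all these charts, mapping to $\M_X$ on each piece through the corresponding factor.
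\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{thm-main}}]
Suppose that $f$ has a compactification $\ovl{X}$, and let $x$ and $R$ be as in (U). By properness, $\Spec R$ maps to $\ovl{X}$. The induced morphism from $\Spec R^{\sh}$ lifts to an \'etale scheme over $\ovl{X}$ that carries a chart. This chart surjects onto $\ovl{\M}_{X,\ovl{x}}$, and the images of its elements are invariant under inertia. So (U) holds.

Conversely, assume (U), and take $V$, $\theta$ and $C$ as in Lemma \ref{lem-cutoff}. Let $p_1,\ldots,p_r$ generate $P$, and put $t_k=\alpha_X(\theta(p_k))\in\Gamma(V^{\circ},\OO)$. We start with the trivial log structure $\B$ on $Z$, and refine $(Z,\B)$ finitely many times. On each model, $\N$ denotes the pullback of the log structure $\M_Y$.

\medskip
\emph{Step 1: a sheaf of groups.}
Let $T\rightarrow V$ be \'etale, and let $\mu\in\Gamma(T^{\circ},\M_X)$. We claim that, after a refinement and after replacing $T$ by a covering,
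\begin{equation}\label{eq-express}
\mu=b\,\theta(q)\quad\text{on $T^{\circ}$, with $b\in\Gamma(T,\B^{\gp})$ and $q\in P$.}
\end{equation}
Let $\eta\in\partial\RZ{T}$. As $\theta$ is a chart, there is $q\in P$ such that $\mu$ and $\theta(q)$ have the same image in $\ovl{\M}_X$ on an open neighborhood of the support of $\eta$. The local scheme $\Spec A_{\eta}[1/\delta]$ maps into this neighborhood. Hence so does $W^{\circ}$, for some \'etale neighborhood $W$ of a center of $\eta$. Then $\mu/\theta(q)$ is a unit on $W^{\circ}$. Points of $T^{\circ}$ also have such neighborhoods, since $\theta$ is a chart. The claim follows by compactness and Lemma \ref{lem-boundary} (2).

We apply the claim twice. First, there is a covering $T_1\rightarrow V\times_ZV$ on which
\begin{equation}\label{eq-trans}
\theta^{(1)}(p_k)=b_k\,\theta^{(2)}(q_k),\qquad b_k\in\Gamma(T_1,\B^{\gp}),\quad q_k\in P\quad(1\leq k\leq r).
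\end{equation}
Here the superscripts denote pullback by the two projections. Secondly, there is a covering $T_2\rightarrow V$ on which $\N$ has a chart, such that the image in $\M_X$ of each of its finitely many generators has an expression \eqref{eq-express}.

Consider the sheaf of groups on $Z$
$$
\F=(\B^{\gp}\oplus_{\OO^{\times}}\N^{\gp})\oplus g_!P^{\gp}.
$$
The stalk of the last summand at $\ovl{z}$ is a sum of copies of $P^{\gp}$, one for each point of $V$ over $\ovl{z}$. Restriction to $X$, together with $f$ and $\theta$, defines $\varepsilon\colon\F\rightarrow j_*\M_X^{\gp}$.

The identities chosen on $T_1$ and $T_2$ give finitely many sections of $\ker\varepsilon$. The sheaf $(\ker\varepsilon)|_X$ is finitely generated, because it embeds in the finitely generated sheaf $(\F/\OO^{\times})|_X$. Let $\RR\subset\ker\varepsilon$ be generated by the former sections and by finitely many generators of the latter sheaf. Put
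$$
\G=\F/\RR,\qquad\ovl{\G}=\G/\OO^{\times}.
$$
Then $\varepsilon$ factors through $\G$, and it identifies $\G|_X$ with $\M_X^{\gp}$.

On $V$, the diagonal section of $V\times_ZV\rightarrow V$ gives an injection $\B^{\gp}\times P^{\gp}\rightarrow\F|_V$. The composite to $\G|_V$ is surjective, because of the relations from $T_1$ and $T_2$. Its kernel $\K$ is a subsheaf of $\RR|_V$, and so is finitely generated. Thus
\begin{equation}\label{eq-pres}
\G|_V=(\B^{\gp}\times P^{\gp})/\K.
\end{equation}

On any later refinement, we define $\G$ using the pullbacks of the same generators of $\RR$. The new $\G$ is the pushout of the inverse image of the old one along the map to the new $\B^{\gp}$. Consequently \eqref{eq-pres} remains valid, and the new $\K$ is generated by the images of generators of the old one.

\medskip
\emph{Step 2: normalizing the generators.}
Choose finitely many generators $(b,q)$ of $\K$, each defined on some \'etale $V$-scheme $T$. Since $b\,\theta(q)=1$ on $T^{\circ}$, the section $\theta(q)$ is a unit there. As $\theta$ is a chart, at each point of $T^{\circ}$ the element $q$ lies in the group generated by those $p_k$ for which $t_k$ is invertible at that point.

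Apply this at the support of each $\eta\in\partial\RZ{T}$. The functions $t_k$ in question are then units of the local ring $A_{\eta}[1/\delta]$. By compactness, after a refinement and after replacing each $T$ by the components of a covering, each generator satisfies
$$
q=\prod_{k\in\Sigma}p_k^{n_k}\quad(n_k\in\Z),\qquad t_k\in\Gamma(T^{\circ},\OO^{\times})\quad\text{for all $k\in\Sigma$},
$$
for some set of indices $\Sigma$. Fix an integer $n\geq0$ such that $\dv t_k\leq nD$ on $T$, for all these finitely many $T$ and all $k\in\Sigma$.

By Lemma \ref{lem-ideal}, we may assume that each fractional ideal $t_k\OO_V+\OO_V(-nD)$ is invertible. Write it as $\OO_V(-E_k)$, with $E_k$ supported on $|D|$. By Lemma \ref{lem-boundary} (2), we may assume that $E_k=\dv e_k$ with $e_k\in\Gamma(V,\ovl{\B}^{\gp})$. Put
$$
y_k=(e_k^{-1},p_k)\in\Gamma(V,\ovl{\B}^{\gp}\times P^{\gp}).
$$
Let $\alpha(y_k)$ be $t_k$ divided by a local equation of $E_k$. It is a regular function on $V$, defined locally and up to a unit.

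Take a generator $(b,q)$ on $T$ as above. For $k\in\Sigma$ we have $E_k=\dv t_k$ on $T$, so $\alpha(y_k)$ is invertible on $T$. In $\ovl{\B}^{\gp}\times P^{\gp}$ we can write
$$
(b,q)=b'\prod_{k\in\Sigma}y_k^{n_k},\qquad b'=b\prod_{k\in\Sigma}e_k^{n_k}.
$$
Here $\dv b'=\dv b+\sum n_k\dv t_k=0$. By Lemma \ref{lem-boundary} (1), we may assume that $b'=1$. We have arranged the following.
\begin{itemize}
\item[(A)] At each geometric point of $V$, the kernel of $\ovl{\B}^{\gp}\times P^{\gp}\rightarrow\ovl{\G}$ lies in the group generated by those $y_k$ for which $\alpha(y_k)$ is invertible at that point.
\end{itemize}

\medskip
\emph{Step 3: cutting off.}
By Lemma \ref{lem-boundary}, we may assume that there are $d\in\Gamma(Z,\ovl{\B})$ and $c\in\Gamma(V,\ovl{\B})$ with
$$
\dv d=D,\qquad\dv c=C,\qquad d/c\in\Gamma(V,\ovl{\B}).
$$
Then $c=1$ outside $|C|$, and $c=d$ outside $|D-C|$.

The elements $q_k$ in \eqref{eq-trans} lie in the monoid $P$. So on $T_1$ we have identities in $\ovl{\G}$ of the form
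$$
y_k^{(1)}=\beta_k\prod_l\bigl(y_l^{(2)}\bigr)^{a_{kl}},\qquad\beta_k\in\Gamma(T_1,\ovl{\B}^{\gp}),\quad a_{kl}\geq0.
$$
Choose $m\geq0$ such that $mD+\dv\beta_k\geq0$ for all $k$. By Lemma \ref{lem-boundary} (1), we may assume that $d^m\beta_k\in\Gamma(T_1,\ovl{\B})$. This is our last refinement, and it gives the following.
\begin{itemize}
\item[(B)] Let $\ovl{u}$ and $\ovl{u}_0$ be geometric points of $V$ over the same geometric point $\ovl{z}$ of $Z$, with $\ovl{u}\notin|D-C|$ and $\ovl{u}_0\notin|C|$. Then the germ of each $c^my_k$ at $\ovl{u}$ lies in the submonoid of $\ovl{\G}_{\ovl{z}}$ generated by $\ovl{\B}_{\ovl{z}}$ and the germs of $c^my_1,\ldots,c^my_r$ at $\ovl{u}_0$.
\end{itemize}

\medskip
\emph{Step 4: the log structure.}
Consider the subsheaf of monoids of $\ovl{\G}$ generated by the images of $\ovl{\B}$ and $\ovl{\N}$, and by the sections $c^my_1,\ldots,c^my_r$ over $V$. Let $\M^{\flat}$ be its preimage in $\G$.

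The map $\varepsilon$ sends $\M^{\flat}$ into $j_*\M_X$. Its composite with $j_*\alpha_X$ takes values in $\OO_Z\subset j_*\OO_X$, as one sees on the generators. This defines a pre-log structure $\alpha\colon\M^{\flat}\rightarrow\OO_Z$. Let $\M$ be the associated log structure. It is integral, because $\M^{\flat}$ is.

Over $X$, the subsheaf $\M^{\flat}$ of $\G|_X=\M_X^{\gp}$ is contained in $\M_X$. It contains the units and the image of the chart $\theta$, so it equals $\M_X$. Hence $\M|_X=\M_X$. The map $\N\rightarrow\M^{\flat}\rightarrow\M$ defines a morphism $(Z,\M)\rightarrow Y$ extending $f$. It remains to show that $\M$ has charts.

\medskip
\emph{Step 5: charts.}
Let $\ovl{z}$ be a geometric point of $Z$, and let $\ovl{u}_0,\ldots,\ovl{u}_h$ be the points of $V$ above it. By Lemma \ref{lem-cutoff} (a), we may assume that $\ovl{u}_0\notin|C|$. Take an \'etale neighborhood $W$ of $\ovl{z}$ with sections $s_i\colon W\rightarrow V\times_ZW$ through the $\ovl{u}_i$, such that $s_0$ avoids $|C|$. We may assume that $\N$ has a chart on $W$, and that $\B$ has a chart $Q_0\rightarrow\B|_W$, both with fine monoids.

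The part of $|D-C|\times_ZW$ outside the open sets $s_i(W)$ has closed image in $W$, by Lemma \ref{lem-cutoff} (b). This image misses $\ovl{z}$, so we may shrink $W$ until it is empty. By (B), the sheaf of monoids $(\M^{\flat}/\OO^{\times})|_W$ is then generated by finitely many sections over $W$. They are the generators of $Q_0$, the generators of the chart of $\N$, and the $s_i^*(c^my_k)$.

Put $\Lambda=Q_0^{\gp}\times P^{\gp}$. Pulling back \eqref{eq-pres} by $s_0$ gives a homomorphism $\Lambda\rightarrow\Gamma(W,\G)$ that surjects onto the stalks of $\ovl{\G}$. After shrinking $W$, each of the generators just listed lifts to $\Lambda$. For $s_0^*(c^my_k)=s_0^*y_k$, we choose the lift
$$
\widetilde{y}_k=(\widetilde{e}_k^{\,-1},p_k),
$$
where $\widetilde{e}_k\in Q_0^{\gp}$ lifts $s_0^*e_k$. Let $Q\subset\Lambda$ be the monoid generated by $Q_0$ and all the chosen lifts. It is fine, it satisfies $Q^{\gp}=\Lambda$, and it maps to $\M^{\flat}$. We show that $Q\rightarrow\M|_W$ is a chart.

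Let $\ovl{w}$ be a geometric point of $W$, and let $F\subset Q$ be the face of elements whose image in $\OO_{W,\ovl{w}}$ is invertible. Let $\Lambda_0$ be the kernel of $\Lambda\rightarrow\ovl{\G}_{\ovl{w}}$. The monoid $Q$ surjects onto $\M^{\flat}_{\ovl{w}}/\OO^{\times}$, and therefore $F$ surjects onto $\alpha^{-1}(\OO^{\times})_{\ovl{w}}/\OO^{\times}$. It follows that $\ovl{\M}_{\ovl{w}}$ is the image of $Q$ in $\Lambda/(\Lambda_0\cdot F^{\gp})$.

By (A), $\Lambda_0$ lies in the group generated by those $\widetilde{y}_k$ that belong to $F$ and by the kernel of $Q_0^{\gp}\rightarrow\ovl{\B}^{\gp}_{\ovl{w}}$. That kernel is $(Q_0\cap F)^{\gp}$, since $Q_0$ is a chart of $\B$. Hence $\Lambda_0\subset F^{\gp}$, and $Q/F\cong\ovl{\M}_{\ovl{w}}$. So the map from the log structure associated with $Q$ to $\M|_W$ is an isomorphism modulo units. Both log structures are integral, so it is an isomorphism.

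Thus $\ovl{X}=(Z,\M)$ is a fine compactification of $f$. If $X$ and $Y$ are fs, replace $\ovl{X}$ by its saturation. This is finite over $\ovl{X}$ and changes nothing over $X$.
\end{proof}

We close with varieties in characteristic zero, where (U) reduces to finitely many checks. We use the following desingularization theorem from \cite[\S1.2]{ATW}. \emph{A generically log regular fs log scheme, whose underlying scheme is integral and of finite type over a field of characteristic zero, has a log regular modification that is an isomorphism over the log regular locus.}

\begin{prop}\label{prop-smooth}
Let $k$ be a field of characteristic zero with the trivial log structure, and let $X$ be a separated log smooth fs log scheme of finite type over $k$. Partition $X$ into finitely many smooth connected locally closed subschemes $S$ on which $\ovl{\M}_X$ is locally constant. For each $S$, choose a smooth proper variety $\ovl{S}$ containing $S$ as a dense open subset. The following are equivalent.
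\begin{itemize}
\item[(a)] $X$ has a compactification over $k$.
\item[(b)] $X$ has a log smooth fs compactification over $k$.
\item[(c)] Each $\ovl{\M}_X|_S$ extends to a locally constant sheaf on $\ovl{S}$.
\end{itemize}
\end{prop}

\begin{proof}
Assume (a). By (U), the finite monodromy of $\ovl{\M}_X|_S$ is unramified at the points of codimension one of $\ovl{S}$. Purity of the branch locus gives (c).

Assume (c), and let $x\in S$. Every valuation ring of $k(x)$ containing $k$ has a center on $\ovl{S}$, so its inertia group acts trivially on $\ovl{\M}_{X,\ovl{x}}$. Theorem \ref{thm-main} therefore gives an fs compactification. Since $X$ is normal, we may treat its components separately and assume that it is integral as a scheme. Replace the compactification by the closure of $X$, with the induced log structure, and apply the desingularization theorem. The result contains $X$ and is log regular, hence log smooth over $k$. This proves (b), which implies (a).
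\end{proof}

\begin{thebibliography}{99}
\bibitem{ATW} Abramovich, D.; Temkin, M.; W\l odarczyk, J.: {\it Relative desingularization and principalization of ideals}, arXiv:2003.03659.
\bibitem{SGA4} Artin, M.; Grothendieck, A.; Verdier, J.-L.: {\it Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA 4), Tome 3, Lecture Notes in Math.\ {\bf 305}, Springer, 1973.
\bibitem{Con} Conrad, B.: {\it Deligne's notes on Nagata compactifications}, J.\ Ramanujan Math.\ Soc.\ {\bf 22} (2007), 205--257.
\bibitem{FuK} Fujiwara, K.; Kato, F.: {\it Foundations of Rigid Geometry I}, European Mathematical Society, 2018.
\bibitem{GK} Grosse-Kl\"onne, E.: {\it Compactifications of log morphisms}, Tohoku Math.\ J.\ {\bf 56} (2004), 79--104.
\bibitem{EGA} Grothendieck, A.: {\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ.\ Math.\ IH\'ES {\bf 32} (1967).
\bibitem{Hub} H\"ubner, K.: {\it The adic tame site}, Doc.\ Math.\ {\bf 26} (2021), 873--945.
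\bibitem{FK} Kato, F.: {\it Integral morphisms and log blow-ups}, arXiv preprint, 2021.
\bibitem{KK} Kato, K.: {\it Logarithmic structures of Fontaine--Illusie}, in Algebraic Analysis, Geometry and Number Theory, Johns Hopkins Univ.\ Press, 1989, 191--224.
\bibitem{KKMS} Kempf, G.; Knudsen, F.; Mumford, D.; Saint-Donat, B.: {\it Toroidal Embeddings I}, Lecture Notes in Math.\ {\bf 339}, Springer, 1973.
\bibitem{Nak} Nakayama, C.: {\it Logarithmic \'etale cohomology I}, Math.\ Ann.\ {\bf 308} (1997), 365--404.
\bibitem{Niz} Nizio\l, W.: {\it Toric singularities: log-blow-ups and global resolutions}, J.\ Algebraic Geom.\ {\bf 15} (2006), 1--29.
\bibitem{RG} Raynaud, M.; Gruson, L.: {\it Crit\`eres de platitude et de projectivit\'e}, Invent.\ Math.\ {\bf 13} (1971), 1--89.
\bibitem{St} The Stacks Project Authors: {\it The Stacks Project}, {\tt stacks.math.columbia.edu}.
\bibitem{Tem} Temkin, M.: {\it Relative Riemann--Zariski spaces}, Israel J.\ Math.\ {\bf 185} (2011), 1--42.
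\end{thebibliography}
\end{document}
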